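\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\dd{\hbox{-}}

\title[Covering even-hole-free graphs by chordal graphs]{Graphs with no even holes are the union of boundedly many chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcounter{tbox}
\newcommand{\sta}[1]{\vspace*{0.3cm}\refstepcounter{tbox}\noindent{\parbox{\textwidth}{(\thetbox) \emph{#1}}}\vspace*{0.3cm}}

\begin{document}

\begin{abstract}
A conjecture of Sivaraman asserts that the vertices of an even-hole-free graph can be split into two sets, each inducing a chordal graph. Abrishami, Berger, Chudnovsky and Zerbib proved this for graphs that also have no sector wheel. We prove it for all even-hole-free graphs, with two replaced by an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}

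All graphs are finite and simple. A {\em hole} is an induced cycle with at least four vertices. Graphs with no hole are {\em chordal}, and graphs with no hole of even length are {\em even-hole-free}. We identify a set of vertices with the subgraph it induces. For a set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two disjoint sets are {\em complete} if all edges between them are present, and {\em anticomplete} if none is. We write $\rho(X)$ for the least number of chordal sets into which $X$ can be partitioned.

Sivaraman conjectured in 2020 that $\rho(G)\le 2$ for every even-hole-free graph $G$ (see \cite{ABCZ}). Using the decomposition theorem of \cite{dSV13}, Abrishami, Berger, Chudnovsky and Zerbib \cite{ABCZ} proved this when $G$ has no {\em sector wheel}, that is, no hole $H$ and vertex $w\notin H$ such that $N(w)\cap H$ is $H$ or a path on at least three vertices. For the whole class, the bounds we are aware of grow with the graph. For instance, Chudnovsky and Seymour \cite{CS} proved that $\chi(G)\le 2\omega(G)-1$. Any two color classes induce a forest, so $\rho(G)\le\omega(G)$. We prove:

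\begin{thm}\label{thm:main}
The vertex set of every even-hole-free graph can be partitioned into at most $4624$ sets, each inducing a chordal graph.
\end{thm}

In particular, for any non-negative vertex weights, an even-hole-free graph has a chordal induced subgraph carrying a constant fraction of the total weight. Since chordal graphs are perfect, Theorem \ref{thm:main} also gives a proof that $\chi=O(\omega)$ for this class which uses neither \cite{CS} nor a decomposition theorem. We do not prove Sivaraman's conjecture itself, and we have not tried to optimize the constant.

\subsection{Proof outline}
Throughout the paper, $G$ is an even-hole-free graph. Apart from standard facts about chordal graphs, we use one earlier result. It is due to da Silva and Vu\v{s}kovi\'c, and is restated in \cite{ACTV} under the name of local hole-decomposability.

\begin{thm}[\cite{dSV07}]\label{thm:dsv}
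If $v\in V(G)$ and $D$ is a component of $G\setminus N[v]$, then $N(D)$ is chordal.
\end{thm}

The plan is to remove a set of bounded $\rho$ from $G$, and then to repeat this in each remaining component. Since colors must be reused, we arrange that the neighborhood of each component consists of recently removed vertices together with one clique. This clique may contain every color. As with the precovers of \cite{ABCZ}, we therefore treat its vertices as belonging to all color classes at once. The following theorem allows us to do so.

\begin{thm}\label{thm:clique}
Let $K$ be a clique of $G$ such that $G\setminus K$ is chordal. Then $G\setminus K$ can be colored with eight colors so that $H\setminus K$ is not monochromatic for any hole $H$ of $G$.
\end{thm}

Next we describe the sets that are removed. Let $C$ and $R$ be anticomplete connected sets. A set $E\subseteq R$ is a {\em shield} for $(C,R)$ if $N(Q)\cap N(C)$ is a clique for every component $Q$ of $R\setminus E$. (The empty set counts as a clique.)

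\begin{thm}\label{thm:shield}
For all anticomplete connected sets $C,R\subseteq V(G)$, there is a shield $E$ for $(C,R)$ with $\rho(E)\le 289$.
\end{thm}

The shield is found near an induced path that is grown into $R$ by adding shortest paths. This borrows from the path argument of Gy\'arf\'as \cite{Gy}, and from the use of shortest paths in the game of cops and robbers \cite{AF}.

\subsection{Organization of the paper}
Section \ref{sec:holes} describes how a connected set can attach to a hole. Section \ref{sec:clique} contains the proof of Theorem \ref{thm:clique}. In Section \ref{sec:peel} we deduce from it a lemma for reusing colors. That lemma is applied twice: in Section \ref{sec:shield} to prove Theorem \ref{thm:shield}, and in Section \ref{sec:final} to prove Theorem \ref{thm:main}.

\section{Neighbors of a hole}\label{sec:holes}

In this section we collect some consequences of excluding even holes. Arguments of this kind are standard; compare \cite[Section 3]{CTTV}. A path is {\em odd} or {\em even} according to its number of edges.

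\begin{lem}\label{lem:three}
Let $a,b$ be distinct non-adjacent vertices. There are no three pairwise anticomplete connected subsets of $G\setminus\{a,b\}$, each containing a neighbor of $a$ and a neighbor of $b$.
\end{lem}
\begin{proof}
Take an induced path from $a$ to $b$ through each set. Two of these paths have the same parity, and they form an even hole.
\end{proof}

Let $H$ be a hole, and let $a\notin H$ have a neighbor in $H$. For $x\in H$, we call $a$ a {\em pendant with center $x$} if $N(a)\cap H=\{x\}$, and a {\em clone with center $x$} if $N(a)\cap H=N[x]\cap H$. We call $a$ a {\em cap on the edge $xy$} if $N(a)\cap H=\{x,y\}$. Otherwise $a$ is {\em major}. By Lemma \ref{lem:three}, $N(a)\cap H$ is never a pair of non-adjacent vertices. So a major vertex has at least three neighbors in $H$, and they do not lie in a three-vertex subpath of $H$.

\begin{lem}\label{lem:attach}
Let $Q$ be a connected set anticomplete to a hole $H$, and let $a,b\in N(Q)$ be distinct.
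\begin{enumerate}[(a)]
\item If $a$ and $b$ are major, then they are adjacent.
\item If each of $a,b$ is a pendant or a clone, then their centers are equal or adjacent.
\item If $a$ and $b$ are caps, then they are caps on the same edge.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose $a,b$ are non-adjacent. If they have a common neighbor $x\in H$, then $\{x\}$, $H\setminus N[x]$ and $Q$ contradict Lemma \ref{lem:three}. So their neighbors divide $H$ into a cyclic sequence of at least six subpaths. Call such a subpath a {\em gap} if one end is adjacent to $a$ and the other to $b$. The number of gaps is positive and even.

Some two gaps are at distance at least three in the cyclic sequence. If there are exactly two gaps, this holds because each of $a,b$ has at least three neighbors in $H$. Otherwise it holds because, among any four positions on a cycle of length at least six, two are at distance at least three. These two gaps are anticomplete, and together with $Q$ they contradict Lemma \ref{lem:three}.

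(b) Suppose the centers $x,y$ of $a,b$ are distinct and non-adjacent. If $a,b$ are adjacent clones, take the odd path of $H$ between $x$ and $y$ and replace its ends by $a,b$. With the edge $ab$, this gives an even hole. Otherwise, let $p=a$ if $a$ is a clone and $p=x$ if $a$ is a pendant, and define $q\in\{b,y\}$ in the same way. Then $p,q$ are non-adjacent. The two components of $H\setminus\{x,y\}$ and the set $Q\cup(\{a,b\}\setminus\{p,q\})$ contradict Lemma \ref{lem:three}.

(c) Suppose the edges are different. Deleting them from $H$ leaves two paths of different parity, one of which may be a single vertex. Let $P$ be a shortest path from $a$ to $b$ in $Q\cup\{a,b\}$. Each of the two paths forms an induced cycle with $P$, and one of these cycles is even, a contradiction.
\end{proof}

\begin{lem}\label{lem:T}
Let $C$ be connected, and let $T$ be the set of vertices of $G\setminus N[C]$ that have two non-adjacent neighbors in $N(C)$. Then $T$ is chordal.
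\end{lem}
\begin{proof}
Suppose $H\subseteq T$ is a hole. Let $x\in H$, and let $a,b\in N(C)$ be non-adjacent neighbors of $x$. By Lemma \ref{lem:three} applied to $\{x\}$, $H\setminus N[x]$ and $C$, one of $a,b$ has no neighbor in $H\setminus N[x]$. So $N(C)$ contains a pendant or clone with center $x$, or a cap on an edge containing $x$. By Lemma \ref{lem:attach} this holds for at most four vertices $x$. But $|H|\ge5$, a contradiction.
\end{proof}

The last lemma of this section is essentially known \cite{ACTV,dSV07,Dirac}. We give a proof of the form that we need.

\begin{lem}\label{lem:good}
If $v\in V(G)$ has a non-neighbor, then it has a non-neighbor $z$ such that $N(z)$ is chordal. If $G$ is chordal, then $z$ can be chosen so that $N(z)$ is a clique.
\end{lem}
\begin{proof}
We use induction on $|V(G)|$. Let $C$ be a maximal connected set containing $v$ such that $Z=V(G)\setminus N[C]$ is non-empty. By maximality, $N(C)$ is complete to $Z$. So $N(C)$ is chordal by Theorem \ref{thm:dsv}, and it is a clique if $G$ is chordal. Choose $z\in Z$ such that $N(z)\cap Z$ is chordal, and is a clique if $G$ is chordal. This is trivial if $Z$ is a clique, and possible by induction otherwise. Now $N(z)$ consists of $N(C)$ and $N(z)\cap Z$, which are complete to each other. A hole in $N(z)$ meeting both sets would have length four, so $z$ is as required.
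\end{proof}

\section{Graphs with a clique meeting every hole}\label{sec:clique}

In this section we prove Theorem \ref{thm:clique}. Fix a clique $K$ such that $F=G\setminus K$ is chordal. Order the vertices of $F$ so that the earlier neighbors of each vertex form a clique \cite{Dirac}. A walk $v_0\dd\cdots\dd v_m$ is {\em locally induced} if $v_{i-1}$ and $v_{i+1}$ are distinct and non-adjacent for $0<i<m$.

\begin{lem}\label{lem:chordal}
The following hold in $F$.
\begin{enumerate}[(a)]
\item No interior vertex of an induced path is later than both of its neighbors on the path. In particular, if $v_0\dd\cdots\dd v_m$ is induced and $v_m$ is earlier than $v_0$, then $v_1$ is earlier than $v_0$.
\item Every locally induced walk is an induced path.
\item A vertex outside an induced path that is adjacent to both ends of the path is complete to the path.
\end{enumerate}
\end{lem}
\begin{proof}
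Part (a) follows from the choice of order. If (b) fails, choose $v_i,v_j$ equal or adjacent with $j-i\ge2$ minimum; then $v_i,\ldots,v_j$ form a hole. If (c) fails, the vertex forms a hole with a subpath between two of its neighbors.
\end{proof}

The {\em height} of $v\in F$ is the set $h(v)=N(v)\cap K$. For $W\subseteq F$, let $h(W)$ be the union of the heights of its vertices. Two heights are {\em comparable} if one contains the other.

\begin{lem}\label{lem:height}
The following hold in $F$.
\begin{enumerate}[(a)]
\item Adjacent vertices have comparable heights.
\item Let $P$ be an induced path with ends $a,c$ and non-empty interior $W$. If $h(a)\cap h(c)\not\subseteq h(W)$, then $P$ is odd. In particular, two neighbors $a,c$ of a vertex $b$ with $h(a)\cap h(c)\not\subseteq h(b)$ are equal or adjacent.
\item Let $W$ be connected and let $a,c\in N(W)$. If $h(W)\subsetneq h(a)\cap h(c)$, then $h(a)$ and $h(c)$ are comparable.
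\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $G$ has no hole of length four. In (b), a vertex of $(h(a)\cap h(c))\setminus h(W)$ completes $P$ to a hole. For (c), suppose there are $k\in h(a)\setminus h(c)$ and $k'\in h(c)\setminus h(a)$. By (a), $a$ and $c$ are non-adjacent. By (b), an induced path between them through $W$ is odd. It forms an even hole with $k$ and $k'$, a contradiction.
\end{proof}

A {\em plateau} is a maximal connected subset of $F$ whose vertices all have the same height. Two plateaus are {\em adjacent} if there is an edge between them; in that case the height of one is a proper subset of the height of the other. An {\em upper neighbor} of a plateau $X$ is a vertex $c\in N(X)\cap F$ with $h(X)\subsetneq h(c)$. A {\em valley of $X$} is an induced path with non-empty interior in $X$ whose ends are upper neighbors of $X$.

\begin{lem}\label{lem:valley}
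For every hole $H$, the set $H\setminus K$ contains a valley.
\end{lem}
\begin{proof}
The set $H\cap K$ is a vertex or an edge, so $H\setminus K$ is a path $v_0\dd\cdots\dd v_m$ with $m\ge2$. By Lemma \ref{lem:height}(a), $h(v_1)\subsetneq h(v_0)$ and $h(v_{m-1})\subsetneq h(v_m)$. Choose $v_i$ with $|h(v_i)|$ minimum, and take the maximal subpath of constant height that contains it. This subpath and its two neighbors on $H$ form a valley.
\end{proof}

It therefore suffices to color $F$ with no monochromatic valley. A plateau $X$ {\em starts before} a plateau $C$ if the first vertex of $X$ is earlier than the first vertex of $C$. Consider the plateaus $X$ that are adjacent to $C$, start before $C$, and satisfy $h(X)\subsetneq h(C)$. If there are any, the one that starts first is the {\em parent} of $C$. Give each plateau a {\em sign} in $\{+,-\}$ that is opposite to the sign of its parent, if it has one.

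Let $\Phi(X)$ be the set of upper neighbors of $X$ whose plateau does not have $X$ as its parent. A valley of $X$ is {\em bad} if both of its ends are in $\Phi(X)$. Every other valley meets plateaus of both signs, so only bad valleys remain to be dealt with.

\begin{lem}\label{lem:cover}
Let $X$ be a plateau, let $c\in\Phi(X)$, and let $C$ be the plateau of $c$. Let $b\in X$ be either a neighbor of $c$ or the first vertex of $X$. Then $b$ has an earlier neighbor $z$ such that one of the following holds:
\begin{enumerate}[(i)]
\item $z\in\Phi(X)$ and $h(z)\subseteq h(c)$; or
\item $h(z)\subsetneq h(X)$, and the plateau of $z$ is adjacent to $C$.
\end{enumerate}
\end{lem}
\begin{proof}
If $C$ starts before $X$, let $Z=C$. Otherwise $C$ has a parent $W\neq X$, which starts before $X$, and we let $Z=C\cup W$. In both cases $Z$ is connected, and its first vertex is earlier than every vertex of $X$. Take an induced path from $b$ to that vertex, inside $Z\cup\{b\}$ if $b$ is adjacent to $c$, and inside $Z\cup X$ otherwise. By Lemma \ref{lem:chordal}(a), its second vertex $z$ is earlier than $b$, and so $z\in Z$.

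If $z\in C$, then (i) holds. Otherwise $z\in W$, and $W$ is adjacent to $X$. If $h(W)\subsetneq h(X)$, then (ii) holds. If $h(X)\subsetneq h(W)$, then (i) holds, since $W$ starts before $X$ and $h(W)\subseteq h(C)$.
\end{proof}

\begin{lem}\label{lem:odd}
Any two vertices of $\Phi(X)$ have comparable heights. Consequently every bad valley is odd, and two distinct vertices of $\Phi(X)$ with a common neighbor in $X$ are adjacent.
\end{lem}
\begin{proof}
Let $c,c'\in\Phi(X)$. Apply Lemma \ref{lem:cover} to each of them, with $b$ the first vertex of $X$. The resulting vertices $z,z'$ are equal or adjacent, so their heights are comparable. Let $W,W'$ be their plateaus.

If both satisfy (ii), then $W\cup W'$ is connected and $h(W\cup W')\subsetneq h(X)$. This set has neighbors of heights $h(c)$ and $h(c')$, and these are comparable by Lemma \ref{lem:height}(c).

So we may assume that $z'$ satisfies (i), and thus $h(X)\subsetneq h(z')\subseteq h(c')$. We claim that $h(X)\subsetneq h(c)\cap h(c')$. If $z$ satisfies (i), the intersection contains the smaller of $h(z)$ and $h(z')$. If $z$ satisfies (ii), then $h(c)$ and $h(z')$ are comparable by Lemma \ref{lem:height}(c) applied to $W$, and the intersection contains the smaller of these two. This proves the claim. Now Lemma \ref{lem:height}(c), applied to $X$, shows that $h(c)$ and $h(c')$ are comparable.

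The remaining assertions follow from Lemma \ref{lem:height}(b).
\end{proof}

By Lemma \ref{lem:odd}, a bad valley has at least two interior vertices. A vertex $b$ is {\em marked} if some bad valley ends with $b'\dd b\dd c$, where $b'$ is earlier than $b$.

\begin{lem}\label{lem:mark}
Every bad valley contains a marked vertex. Every bad valley of length more than three also contains an unmarked vertex.
\end{lem}
\begin{proof}
Let $P$ be a bad valley of $X$. By Lemma \ref{lem:chordal}(a), the latest interior vertex of $P$ is next to an end of $P$, so it is marked.

Now let $P$ have length at least five. By Lemma \ref{lem:chordal}(a), we can write $P=a\dd\cdots\dd b''\dd b'\dd b\dd c$, where $b''\in X$ is earlier than $b'$, and $b'$ is earlier than $b$. Suppose for a contradiction that $b'$ is marked. Then there is a bad valley $P'=a'\dd\cdots\dd p\dd b'\dd c'$ of $X$ with $p$ earlier than $b'$. In particular $p\ne b$.

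Call a walk {\em forbidden} if it is locally induced, has positive even length, and has its ends in $\Phi(X)$ and its other vertices in $X$. By Lemmas \ref{lem:chordal}(b) and \ref{lem:odd}, no walk is forbidden. Since $P$ and $P'$ are odd, we obtain the following in turn.
\begin{itemize}
\item $p$ is adjacent to $b$, since otherwise $a'\dd P'\dd b'\dd b\dd c$ is forbidden. So $p\neq b''$.
\item $p$ is adjacent to $b''$, since both are earlier neighbors of $b'$.
\item $c'$ is adjacent to $b''$, since otherwise $a\dd P\dd b'\dd c'$ is forbidden.
\item $c'$ is non-adjacent to $b$, since otherwise $b\dd p\dd b''\dd c'\dd b$ is a hole of length four.
\item $p$ is adjacent to $c$, since otherwise $c'\dd b''\dd p\dd b\dd c$ is forbidden.
\end{itemize}
Let $r$ be the neighbor of $p$ in $P$ that is closest to $a$. Since $a\dd P\dd r\dd p\dd c$ is not forbidden, $a\dd P\dd r$ is odd. But $a\dd P\dd b''$ is even, so $r\neq b''$, and hence $r$ is non-adjacent to $b'$. Now $a\dd P\dd r\dd p\dd b'\dd c'$ is forbidden, a contradiction.
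\end{proof}

We are left with bad valleys of length three in which every vertex is marked. The next lemma limits how these can overlap.

\begin{lem}\label{lem:junction}
Let $X$ be a plateau. There do not exist a clique $\{u_0,u_1,u_2,u_3\}\subseteq X$ and marked vertices $c_0,c_1,c_2,c_3\in\Phi(X)$ such that $c_i$ is adjacent to $u_j$ if and only if $i=j$.
\end{lem}
\begin{proof}
Suppose they exist, where $u_0,u_1,u_2,u_3$ are listed from earliest to latest. Below, $i$ and $j$ are distinct elements of $\{1,2,3\}$. Since $c_i$ is non-adjacent to $u_0$, it is later than $u_i$.

Let $C_i$ be the plateau of $c_i$. As $c_i$ is marked, it has an earlier neighbor $g_i\in C_i$ and a neighbor $e_i\in\Phi(C_i)$ that are non-adjacent. Both $g_i$ and $u_i$ are earlier neighbors of $c_i$, so they are adjacent. Since $h(g_i)\cap h(e_i)=h(c_i)\not\subseteq h(u_i)$, Lemma \ref{lem:height}(b) shows that $e_i$ is non-adjacent to $u_i$. By Lemma \ref{lem:chordal}(b), $e_i\dd c_i\dd u_i\dd u_j\dd c_j\dd e_j$ is an induced path.

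First we show:

\sta{\label{y-exists} There is $y\in\Phi(X)$, complete to $\{u_1,u_2,u_3\}$, with $h(y)\subseteq h(c_3)$.}

Apply Lemma \ref{lem:cover} with $b=u_3$ and $c=c_3$. The vertex $z$ is an earlier neighbor of $u_3$, so it is adjacent to $u_1$ and $u_2$. In case (i), take $y=z$. In case (ii), let $W$ be the plateau of $z$, and take an induced path from $z$ to $c_3$ in $W\cup C_3$. By Lemma \ref{lem:chordal}(c), $u_3$ is complete to this path. Let $y$ be the vertex of $C_3$ closest to $z$ on it.

Suppose $y$ is non-adjacent to $u_i$ for some $i\in\{1,2\}$. Then there is an induced path $P$ from $u_i$ to $y$ with non-empty interior in $W\cap N(u_3)$. Since $h(W)\subsetneq h(X)$, Lemma \ref{lem:height}(b) shows that $P$ is odd, and that $c_i$ and $u_3$ have no common neighbor in $W$. So $c_i\dd u_i\dd P\dd y$ is locally induced, and is therefore an even induced path. Its interior has height $h(X)$, while $h(X)\subsetneq h(c_i)\cap h(y)$ by Lemma \ref{lem:odd}. This contradicts Lemma \ref{lem:height}(b), and proves \eqref{y-exists}.

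\medskip
By Lemma \ref{lem:odd}, $y$ is adjacent to $c_1$, $c_2$ and $c_3$. Next we show:

\sta{\label{y-low} $h(y)\subseteq h(c_i)$ for $i=1,2,3$.}

Suppose not. Then $h(c_i)\subsetneq h(y)$ for some $i\in\{1,2\}$. Apply Lemma \ref{lem:cover} to the plateau $C_i$, with $b=c_i$ and $c=e_i$. The vertex $z$ is an earlier neighbor of $c_i$, so it is equal or adjacent to $u_i$.

In case (i), $h(c_i)\subsetneq h(z)\subseteq h(e_i)$. Both $y$ and $z$ are neighbors of $u_i$, so they are equal or adjacent by Lemma \ref{lem:height}(b). Thus $h(y)$ and $h(z)$ are comparable. In case (ii), let $W$ be the plateau of $z$. The set $W\cup\{u_i\}$ is connected, its height is a proper subset of $h(c_i)$, and it has neighbors of heights $h(y)$ and $h(e_i)$. These two heights are comparable by Lemma \ref{lem:height}(c).

In both cases $h(c_i)\subsetneq h(e_i)\cap h(y)\subseteq h(e_i)\cap h(c_3)$. Now the even path $e_i\dd c_i\dd u_i\dd u_3\dd c_3$ contradicts Lemma \ref{lem:height}(b). This proves \eqref{y-low}.

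\medskip
If $h(c_i)=h(y)$, let $d_i=e_i$ and $s_i=1$. Otherwise let $d_i=c_i$ and $s_i=0$. In both cases $d_i$ has a neighbor in $K\setminus h(y)$. Let $t_i=1$ if $y$ is adjacent to $d_i$, and $t_i=2$ otherwise.

Between $d_i$ and $d_j$ there is an induced path of length $3+s_i+s_j$ through $u_iu_j$. There is also one of length $t_i+t_j$ through $y$, contained in $\{d_i,c_i,y,c_j,d_j\}$. The interiors of both paths are anticomplete to $K\setminus h(y)$. So a single induced path from $d_i$ to $d_j$ through $K\setminus h(y)$ completes each of them to a hole, and they have the same parity. Hence $s_i+t_i$ and $s_j+t_j$ have different parities. This cannot hold for all three pairs $\{i,j\}$, a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{thm:clique}]
We give each vertex of $F$ a label in $\{0,1,2,3\}$. Unmarked vertices get label $0$. To label the others, let $X$ be a plateau and let $M$ be a component of the set of marked vertices of $X$. Let $L$ be the set of marked vertices of $\Phi(X)$ that have a neighbor in $M$. By Lemmas \ref{lem:odd} and \ref{lem:mark}, every valley with ends in $L$ and interior in $M$ has length three.

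\sta{\label{three-cliques} $L$ can be partitioned into three cliques $L_1,L_2,L_3$.}

Since $L$ is chordal, and hence perfect, we may suppose for a contradiction that $c_0,\ldots,c_3\in L$ are pairwise non-adjacent. Let $Z_i=\{c_i\}\cup(N(c_i)\cap M)$. These connected sets are pairwise disjoint, and there is an edge between any two of them. Among their first vertices let $v$ be the latest, say $v\in Z_i$. For $j\ne i$, apply Lemma \ref{lem:chordal}(a) to an induced path in $Z_i\cup Z_j$ from $v$ to the first vertex of $Z_j$. It shows that $v$ has an earlier neighbor in $Z_j$. So there is a clique with one vertex in each of the four sets. It contains no $c_j$, since $c_j$ has no neighbor in the other three sets. This contradicts Lemma \ref{lem:junction}, and proves \eqref{three-cliques}.

\medskip
Call $u,u'\in M$ {\em partners} if they form the interior of a valley with ends in $L$. Any two partners $u',u''$ of $u$ are adjacent, since otherwise $u'\dd u\dd u''$ extends to a bad valley of length four by Lemma \ref{lem:chordal}(b). Also, $N(u)\cap L$ is a clique by Lemma \ref{lem:odd}. Since there is no hole of length four, the sets $N(u)\cap N(u')\cap L$, over all partners $u'$ of $u$, form a chain. Each is a proper subset of $N(u)\cap L$. So if $u$ has a partner, there is $f(u)\in N(u)\cap L$ that is adjacent to no partner of $u$. Give $u$ the label $j$ with $f(u)\in L_j$. Give label $1$ to the vertices of $M$ with no partner.

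If $u,u'$ are partners, then $f(u)\neq f(u')$, and these two vertices are non-adjacent because there is no hole of length four. So partners have different labels.

Now color each vertex of $F$ with its label and the sign of its plateau. A monochromatic valley is bad. By Lemma \ref{lem:mark}, all of its vertices are marked and it has length three. But then its interior vertices are partners, a contradiction. By Lemma \ref{lem:valley}, this completes the proof.
\end{proof}

\section{Graphs with a peeling of bounded width}\label{sec:peel}

In this section we show how Theorem \ref{thm:clique} lets us reuse colors. A {\em peeling} of a connected set $F\subseteq V(G)$ is a rooted tree whose nodes are connected subsets of $F$, called {\em regions}. The root is $F$, and each region $Q$ has a {\em bag} $B(Q)\subseteq Q$. If $B(Q)$ is empty, then $Q$ has no children. Otherwise its children are the components of $Q\setminus B(Q)$. The peeling has {\em width at most $a$} if, for every region $Q$, the set $N(Q)\cap F$ is contained in the union of a clique and the bags of at most $a$ proper ancestors of $Q$.

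\begin{lem}\label{lem:peel}
Suppose $F$ has a peeling of width at most $a$. Let $E$ be a subset of the union of the bags such that $\rho(E\cap B(Q))\le c$ for every region $Q$. Then $\rho(E)\le 8c(a+1)$.
\end{lem}
\begin{proof}
For each region $Q$, fix a clique $K_Q\subseteq N(Q)$ and at most $a$ ancestors as in the definition of width. Take $a+1$ disjoint palettes of $8c$ colors each. Working from the root, assign to $Q$ a palette that is not assigned to any of those ancestors. Partition $E\cap B(Q)$ into $c$ chordal sets. Color each such set $A$ with its own eight colors from the palette of $Q$, by applying Theorem \ref{thm:clique} to $A\cup K_Q$.

Suppose $H\subseteq E$ is a monochromatic hole. Let $Q$ be a deepest region whose bag meets $H$. Then $H\cap Q\subseteq B(Q)$, so $H\cap Q$ lies in one of the chordal sets $A$. By the choice of palette, $H\cap N(Q)\subseteq K_Q$. If $H\not\subseteq Q$, consider a component of $H\cap Q$. Its two neighbors on $H$ are equal or adjacent, so they complete it to all of $H$. In either case $H\subseteq A\cup K_Q$ and $H\setminus K_Q$ is monochromatic, a contradiction.
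\end{proof}

\section{Shields}\label{sec:shield}

In this section we prove Theorem \ref{thm:shield}. Most of the work is in the following special case.

\begin{lem}\label{lem:shield}
Let $C$ and $F$ be anticomplete connected sets such that no vertex of $F$ has two non-adjacent neighbors in $N(C)$. Then there is a shield $E$ for $(C,F)$ with $\rho(E)\le288$.
\end{lem}
\begin{proof}
For $Q\subseteq F$, let $L(Q)=N(Q)\cap N(C)$. If $L(Q)$ is chordal, call $z\in L(Q)$ {\em good for $Q$} when $N(z)\cap L(Q)$ is a clique. If $L(Q)$ is not chordal, call $z\in L(Q)$ good for $Q$ when $N(z)\cap L(Q)$ is chordal.

We construct a peeling of $F$ from the root down, and describe it along a branch $F=Q_0,Q_1,Q_2,\ldots$. If $L(Q_i)$ is a clique, then $B(Q_i)$ is empty. Otherwise we choose a path $P_i$ in $F$, as described below, and set $B(Q_i)=Q_i\cap N[P_i]$.

For $i\ge1$ let $X_i=P_0\cup\cdots\cup P_{i-1}$. The construction will ensure that $X_i$ is connected and anticomplete to $Q_i$. Order the vertices of these paths by the index of the path, and then along the path from its start. The {\em owner} of a vertex $v\in B(Q_i)$ is the first vertex in this order that is equal or adjacent to $v$; it belongs to $P_i$. A vertex of $L(Q_i)$ is {\em reached} if it has a neighbor in $X_i$. Lemma \ref{lem:three}, applied to $C$, $X_i$ and $Q_i$, gives:

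\sta{\label{reached} The reached vertices of $L(Q_i)$ form a clique.}

To define $P_0$, choose non-adjacent $u,u'\in L(F)$, and let $P_0$ be a shortest path in $F$ from a neighbor of $u$ to a neighbor of $u'$. For $i\ge1$, we define $P_i$ in three steps.
\begin{itemize}
\item Choose $z_i\in L(Q_i)$ that is good for $Q_i$ and not reached, as follows. If $i\geq 2$, and $z_{i-1}$ belongs to $L(Q_i)$ and has a non-neighbor there, let $z_i$ be a good non-neighbor of $z_{i-1}$. It exists by Lemma \ref{lem:good}, and it is not reached by \eqref{reached}, because $z_{i-1}$ is reached. Otherwise, two applications of Lemma \ref{lem:good} give two non-adjacent good vertices, and we take one that is not reached.
\item If $N(Q_i)\cap Q_1$ is non-empty, let $p_i$ be a vertex of this set whose owner is as late as possible. Otherwise let $p_i$ be any vertex of $N(Q_i)\cap F$.
\item Let $P_i$ be a shortest path in $Q_i\cup\{p_i\}$ from $p_i$ to a neighbor of $z_i$.
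\end{itemize}
The vertex $p_i$ lies in an earlier bag and not in $X_i$, so it has a neighbor in $X_i$. Hence $X_{i+1}$ is connected. Since $p_i$ also has a neighbor in $Q_i$, the bag $B(Q_i)$ is non-empty, and the construction ends.

\sta{\label{path} For $i\ge1$ there is an induced path $Y_i\subseteq X_{i+1}$ that ends with $P_i$ and whose vertices appear in increasing order. Its first vertex is in $N(P_0)$, its other vertices are in $Q_1$, and it contains the owner of every vertex of $(N(Q_i)\cap Q_1)\cup B(Q_i)$.}

If $N(Q_i)\cap Q_1$ is empty, then $p_i\in N(P_0)$, and we take $Y_i=P_i$. Otherwise $i\ge2$ and
$$N(Q_i)\cap Q_1\subseteq (N(Q_{i-1})\cap Q_1)\cup B(Q_{i-1}).$$
By induction, the owners of these vertices lie on $Y_{i-1}$. Follow $Y_{i-1}$ as far as the owner of $p_i$, and then follow $P_i$. By the choice of $p_i$, this path contains all the required owners. It is induced, because $p_i$ has no neighbor in $X_i$ before its owner, and $P_i\setminus\{p_i\}$ is anticomplete to $X_i$. This proves \eqref{path}.

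\sta{\label{target} If $Q_n$ is a region and $n\ge4$, then one of $z_{n-3},z_{n-2},z_{n-1}$ has no neighbor in $Q_n$.}

Suppose all three are in $L(Q_n)$, and hence in $L(Q_j)$ for all $j\le n$. They are distinct, since none of them was reached when it was chosen. By \eqref{reached} they are pairwise adjacent. By the rule for choosing $z_{n-2}$, the vertex $z_{n-3}$ has no non-neighbor in $L(Q_{n-2})$. Since $z_{n-3}$ is good for $Q_{n-3}$, it follows that $L(Q_{n-2})$ is chordal. So $N(z_{n-2})\cap L(Q_{n-2})$ is a clique. By the same rule, $z_{n-2}$ has no non-neighbor in $L(Q_{n-1})$. Thus $L(Q_{n-1})$ is a clique, contradicting that $Q_{n-1}$ has a child. This proves \eqref{target}.

\sta{\label{width} The peeling has width at most eight.}

Consider a region $Q_n$. The set $N(Q_n)\cap F$ lies in the bags of its ancestors, so we may assume that $n\ge4$. By \eqref{target}, choose $i\in\{n-3,n-2,n-1\}$ such that $z_i$ has no neighbor in $Q_n$. Let
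$$A=N(Q_n)\cap\big(B(Q_1)\cup\cdots\cup B(Q_i)\big).$$
The rest of $N(Q_n)\cap F$ lies in at most three bags. So it suffices to cover $A$ by a clique and five bags. By \eqref{path}, the owner of each vertex of $A$ is its first neighbor on $Y_i$. In particular, we may assume that $Y_i$ has at least two vertices.

By \eqref{reached}, one of $u,u'$, say $u$, has no neighbor in $Q_1$. So $C^+=C\cup\{u\}\cup P_0$ is connected and anticomplete to $Q_1$. The only neighbor of $z_i$ in $Y_i$ is the last vertex, so appending $z_i$ to $Y_i$ gives an induced path. Its interior lies in $Q_1$ and both of its ends lie in $N(C^+)$. Hence a path through $C^+$ completes it to a hole $H$, and $H$ is anticomplete to $Q_n$.

Now apply Lemma \ref{lem:attach} to $H$ and $Q_n$. The major vertices in $A$ form a clique. The other vertices of $A$ have at most five different neighborhoods in $H$: two for pendants, two for clones, and one for caps. So they have at most five different owners, and they lie in at most five bags. This proves \eqref{width}.

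\medskip
For $q\in F$, let $D_q$ be the component of $G\setminus N[q]$ that contains $C$. Let $E$ be the set of all vertices $v$ that lie in a bag and belong to $N(D_q)$, where $q$ is the owner of $v$.

By Theorem \ref{thm:dsv}, the vertices of $E\cap B(Q_i)$ with a given owner form a chordal set. Since $P_i$ is a shortest path, the owners of two adjacent vertices of $B(Q_i)$ are at distance at most three on $P_i$. Grouping the owners by their position modulo four gives $\rho(E\cap B(Q_i))\le4$. By \eqref{width} and Lemma \ref{lem:peel}, $\rho(E)\le 8\cdot4\cdot9=288$.

It remains to show that $L(W)$ is a clique for every component $W$ of $F\setminus E$. Let $Q_i$ be the deepest region containing $W$. If $B(Q_i)$ is empty, then $L(W)\subseteq L(Q_i)$ is a clique. Otherwise $W$ meets $B(Q_i)$. Let $q$ be the first vertex of $P_i$ such that $W$ meets $N[q]$. Every vertex of $W\cap N[q]$ has owner $q$ and is not in $E$, so $W$ is disjoint from $N(D_q)$. As $W$ is connected and not contained in $D_q$, it is anticomplete to $D_q$. So each vertex of $L(W)$ lies outside $D_q$ and has a neighbor in $C\subseteq D_q$. Hence $L(W)\subseteq N(q)\cap N(C)$, which is a clique by hypothesis. This completes the proof.
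\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shield}]
Let $T$ be the set of vertices of $R$ with two non-adjacent neighbors in $N(C)$. By Lemma \ref{lem:T}, $T$ is chordal. Apply Lemma \ref{lem:shield} to each component of $R\setminus T$, and let $E$ be the union of $T$ and the resulting shields. Then $E$ is a shield for $(C,R)$. Different components are anticomplete, so $\rho(E)\le 1+288$.
\end{proof}

\section{Putting it all together}\label{sec:final}

To apply Theorem \ref{thm:shield} repeatedly, we need a suitable set $C$ at every step. Call a connected set $R$ {\em rooted} if either $N(R)$ is a clique, or there is a connected set $C$, anticomplete to $R$, such that every vertex of $N(R)\setminus N(C)$ is adjacent to all other vertices of $N(R)$. We call such a set $C$ a {\em root} of $R$.

\begin{lem}\label{lem:step}
Let $R$ be rooted. Then there is a non-empty set $B\subseteq R$ with $\rho(B)\le289$ such that, for every component $Q$ of $R\setminus B$, the set $Q$ is rooted and $N(Q)\cap N(R)$ is a clique.
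\end{lem}
\begin{proof}
First suppose that $K=N(R)$ is a clique. If $K$ is complete to $R$, let $B$ consist of any one vertex of $R$; then every $N(Q)$ is a clique. Otherwise, choose $k\in K$ and a component $D$ of $R\setminus N(k)$, with $D$ maximal over all such choices. Then $D$ is a component of $G\setminus N[k]$. Let $B=N(D)\cap R$. This set is non-empty since $D\neq R$, and it is chordal by Theorem \ref{thm:dsv}.

The component $D$ of $R\setminus B$ has root $\{k\}$. Any other component $Q$ is anticomplete to $D$, and $N(Q)\subseteq B\cup K$. If $k'\in K\setminus N(D)$, then by maximality $D$ is a component of $R\setminus N(k')$, so $k'$ is complete to $B$. Hence $D$ is a root of $Q$.

Now suppose that $N(R)$ is not a clique, and let $C$ be a root of $R$. Choose non-adjacent $a,b\in N(R)$; both are in $N(C)$. By Theorem \ref{thm:shield}, there is an inclusion-minimal shield $B$ for $(C,R)$ with $\rho(B)\le289$. It is non-empty because of $a$ and $b$. Let $Q$ be a component of $R\setminus B$. Since $N(Q)\cap N(C)$ is a clique and $C$ is a root, $N(Q)\cap N(R)$ is a clique.

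Let $C'$ be the component of $G\setminus N[Q]$ that contains $C$. Of any two non-adjacent vertices of $N(C)$, at least one is outside $N(Q)$, and so lies in $C'$. We show that every $v\in N(Q)$ has a neighbor in $C'$, so that $C'$ is a root of $Q$.

This is clear if $v\in N(C)$. If $v\in N(R)\setminus N(C)$, then $v$ is adjacent to both $a$ and $b$, and one of them is in $C'$. Finally, let $v\in B$. By the minimality of $B$, the component of $R\setminus(B\setminus\{v\})$ that contains $v$ has two non-adjacent neighbors in $N(C)$. One of them, say $w$, is in $C'$. If $w$ is adjacent to $v$, we are done. Otherwise $v$ and $w$ both have neighbors in some component $Q'$ of $R\setminus B$. As $w\notin N(Q)$, we have $Q'\neq Q$, and so $Q'\subseteq C'$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $G$ is connected. The set $V(G)$ is rooted, since its neighborhood is empty. Repeated use of Lemma \ref{lem:step} gives a peeling of $V(G)$ whose bags cover $V(G)$ and satisfy $\rho(B(Q))\le289$. If $Q$ is a child of $R$, then $N(Q)$ is contained in the union of $B(R)$ and the clique $N(Q)\cap N(R)$. So the peeling has width at most one. By Lemma \ref{lem:peel}, $\rho(G)\le 8\cdot289\cdot2=4624$.
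\end{proof}

\end{document}
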